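\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\bs}{\mathsf s}
\newcommand{\ff}{\mathsf f}
\newcommand{\bt}{\mathsf t}
\newcommand{\p}{\mathsf p}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Flex curves on $K3$ surfaces and theta characteristics}
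\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flex divisor of a polarized $K3$ surface is swept out by the pencils of hyperplane sections with a single base point. We prove the flex divisor of a very general $K3$ surface of genus at least $4$ is reducible, answering a question of Alexeev and Engel. The divisor splits according to the parity of a theta characteristic, and we calculate the degrees of both parts in every genus.

The calculation is by specialization to an elliptic $K3$ surface. The main step is a closed formula, in the Nakajima basis, for the classes of the loci of even and odd theta characteristics in the relative compactified Jacobian.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Flex points}
Let $X$ be a complex $K3$ surface whose Picard group is generated by an ample class $L$ with
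$$L^2=2d\,,\qquad d\geq 2\,.$$
The curves in $|L|$ are integral of arithmetic genus $g=d+1$. Every pencil in $|L|$ has a base scheme of length $2d$. A {\em flex pencil} is a pencil whose base scheme is supported at one point. The flex pencils form a curve
$$\Gamma\subset G=\Gr\big(2,H^0(X,L)\big)\,,$$
and their base points sweep out the {\em flex divisor} $R\subset X$.

For a quartic surface, $R$ is the classical flecnodal curve in $|20L|$, see \cite{Huy,Wel}. The general construction is due to V.~Alexeev and P.~Engel \cite{AE}, following a suggestion of C.~Voisin. They prove
\begin{equation}\label{nd}
R\in|n_dL|\,,\qquad n_d=\frac{1}{d+1}\binom{2d}{d}\binom{2d+1}{d}\,,
\end{equation}
and extend $R$ over the whole moduli space of polarized $K3$ surfaces. The flex divisor and the sum of the rational curves in $|L|$ are the two canonical divisors proposed in \cite{AE2} for compactifying the moduli space in every degree.

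Alexeev and Engel ask in \cite{AE} whether $R$ is irreducible for a general $K3$ surface. Our first result is a negative answer.

\begin{thm}\label{red}
For a very general polarized $K3$ surface of genus $g\geq4$, the support of the flex divisor has at least two irreducible components.
\end{thm}

\subsection{Parity}
Suppose a flex pencil with base point $x$ contains a nonsingular curve $C$. Then $2d\cdot x$ is a canonical divisor, so
$$\theta=\oh_C(d\cdot x)$$
is a theta characteristic. The parity of $h^0(C,\theta)$ distinguishes the two non-hyperelliptic components of the minimal stratum of Abelian differentials \cite{KZ}. Integrals on moduli spaces of curves weighted by parity are studied in \cite{CSS}.

The classification of strata does not decide the question for $R$. Curves on $K3$ surfaces are special, and one parity may be absent, as happens for $g=3$. Moreover, all members of a flex pencil might be singular at $x$. We will define the parity without any smoothness hypothesis and count both kinds of flex points.

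\subsection{Degrees}
Let $[z^d]$ denote the coefficient of $z^d$, and define
\begin{equation}\label{sd}
s_d=[z^d]\ \left(\frac{1+z}{1-z}\right)^{d}\ \sum_{m\geq0}\binom{d}{\lfloor m/2\rfloor}\binom{d}{\lceil m/2\rceil}z^m\,.
\end{equation}

\begin{thm}\label{deg}
There is a canonical decomposition $R=R^++R^-$ into effective divisors with
$$R^+\in\left|\frac{n_d-s_d}{2}\,L\right|\,,\qquad R^-\in\left|\frac{n_d+s_d}{2}\,L\right|\,.$$
A component of $\Gamma$ whose general pencil contains a nonsingular curve contributes only to $R^+$ if $\theta$ is even, and only to $R^-$ if $\theta$ is odd.
\end{thm}

Write $R^\pm\in|n_d^\pm L|$. The first values are:
$$\begin{array}{c|ccccc}
g&3&4&5&6&7\\ \hline
n_d&20&175&1764&19404&226512\\
n_d^-&20&165&1524&15253&162672\\
n_d^+&0&10&240&4151&63840
\end{array}$$

\begin{cor}\label{pos}
For $g\geq4$, both $R^+$ and $R^-$ are nonzero. The ratio $n_d^+/n_d^-$ is less than $1$ and tends to $1$ as $d\to\infty$.
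\end{cor}

The value $n_3^+=10$ can be checked classically. In genus $4$, the surface $X$ is the intersection of a quadric and a cubic in $\PP^4$. An even flex point is a point where a line of the quadric meets $X$ to order $3$. Such points are cut out by the resultant of the two second fundamental forms, a section of $L^{4}\otimes L^{6}$.

We do not determine the exact number of components of $R$, nor their geometric genera.

\subsection{Theta characteristics}\label{introth}
Let $M$ be the moduli space of rank $1$ torsion-free sheaves of Euler characteristic $0$ on the curves of $|L|$. It is a holomorphic symplectic manifold of dimension $2g$ with an antisymplectic involution
$$\iota(\cG)=\mathcal Hom_C(\cG,\omega_C)\,.$$
The fixed locus is the disjoint union $\Sigma=\Sigma^+\sqcup\Sigma^-$ of the loci of even and odd theta characteristics. Fixed loci of related involutions are studied by degeneration in \cite{FMOS}. We require the cohomology classes of $\Sigma^\pm$.

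Let $S\to\PP^1$ be an elliptic $K3$ surface with a section $\bs$, fiber class $\ff$, and $24$ nodal fibers. Let $\tau$ be the fiberwise inversion, with graph $\Delta_\tau\subset S\times S$. The fixed curve of $\tau$ is the disjoint union of $\bs$ and a trisection $\bt$. As in the work of J.~Bryan and C.~Leung \cite{BL}, we specialize $(X,L)$ to $(S,\bs+g\ff)$. Then $M$ specializes to the Hilbert scheme $S^{[g]}$. Let $\p_k$ be the Nakajima classes, normalized as in Section \ref{nak}.

\begin{thm}\label{class}
Let $\epsilon=\pm1$. Under the specialization of Section \ref{spec}, the class $[\Sigma^+]+\epsilon[\Sigma^-]$ is the component in $H^{2g}(S^{[g]},\mathbb Q)$ of
$$\exp\left(\sum_{k\ \mathrm{odd}}\frac{\p_k(\bt+\epsilon\bs)}{k}+\sum_{k\geq1}\frac{\p_k\p_k(\Delta_\tau)}{2k}\right).$$
\end{thm}

\subsection{Plan of the paper}
In Section \ref{link}, we construct $R^\pm$ by linkage and express the degrees as integrals over $\Sigma^\pm$. Theorem \ref{class} is proven in Section \ref{ell} by reduction to Calogero-Moser spaces and an identity of Littlewood. The integrals are evaluated in Section \ref{calc}, which proves Theorem \ref{deg} and Corollary \ref{pos}. The evaluation also recovers \eqref{nd}.

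Theorem \ref{red} requires $R^+$ and $R^-$ to have different supports. In Section \ref{sep}, we find a special $K3$ surface with a rational curve lying in the limit of $R^-$ but not in the limit of $R^+$.

\section{Self-linked subschemes}\label{link}

\subsection{The flex divisor}
We recall the construction of \cite{AE}. Let $P_n\subset X^{[n]}$ be the locus of subschemes supported at one point, with support map $\rho\colon P_n\to X$. By \cite{Bri}, $P_n$ is irreducible of dimension $n+1$, and the curvilinear schemes form a dense open set. Taking base schemes defines a morphism
$$\beta\colon G\to X^{[2d]}\,,\qquad \dim G=2d\,.$$
By the Koszul resolution, a pencil with base scheme $Z$ is equal to $H^0(I_Z\otimes L)$. Hence $\beta$ is injective.

The induced map from $G$ to the symmetric product is nonconstant, and therefore finite since $\Pic(G)=\Z$. So $\Gamma=\beta^{-1}(P_{2d})$ is finite over $X$. Every flex point satisfies $2d\,[x]=L^2$ in $\mathrm{CH}_0(X)$. By \cite{Mum1}, $\Gamma$ does not dominate $X$. Since $P_{2d}$ has codimension $2d-1$, every component of $\Gamma$ has dimension $1$. The flex divisor is
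$$R=\rho_*\beta^![P_{2d}]\,.$$

\subsection{Linkage}
Let $H\subset X^{[2d]}$ be the open set of local complete intersections, and let
$$N=\{\,(Y,Z)\in X^{[d]}\times H\ |\ Y\subset Z\,\}\,.$$
The two local equations of $Z$ can be lifted to the ideal of any deformation of $Y$. So $N\to X^{[d]}$ is smooth, with relative tangent space $\Hom(I_Z,I_Y/I_Z)$ of dimension $2d$. Hence $N$ is nonsingular of dimension $4d$.

The algebra $\oh_Z$ is Gorenstein. A generator of the dualizing module gives a nondegenerate symmetric form on $\oh_Z$, for which the annihilator of an ideal is the orthogonal complement. Hence
$$I_Y\mapsto (I_Z:I_Y)$$
defines a regular involution $j$ of $N$ over $H$.\footnote{Over $G$, the involution resolves the birational involution of $X^{[d]}$ studied by O'Grady \cite{OG}.} The fixed locus $\widetilde F\subset N$ parameterizes {\em self-linked} pairs. It is nonsingular and proper over $H$. For a self-linked pair, $Y$ and $Z$ have the same support.

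\begin{lemma}\label{eigen}
At every point of $\widetilde F$, the $(-1)$-eigenspace of $dj$ is tangent to the fiber of $N\to H$ and has dimension $d$. Hence $\widetilde F$ has pure dimension $3d$.
\end{lemma}

\begin{proof}
The first claim holds since $j$ covers the identity of $H$. Let $K=I_Y/I_Z$, so $K=K^\perp$. The tangent space to the fiber is
$$\Hom_{\oh_Z}(K,\oh_Z/K)=(K\otimes_{\oh_Z}K)^*\,,$$
and $dj$ sends a bilinear form to minus its transpose. The $(-1)$-eigenspace is therefore dual to $\Sym^2_{\oh_Z}K$. Here
$$K=\Hom_{\oh_Z}(\oh_Y,\oh_Z)\cong\omega_Y\,.$$

By Hilbert-Burch, $\omega_Y$ is locally the cokernel of a map $\oh_X^{r+1}\to\oh_X^r$, and the same holds in families. The complex
$$0\to\Lambda^2\oh_X^{r+1}\to\oh_X^{r+1}\otimes\oh_X^r\to\Sym^2\oh_X^r$$
resolves $\Sym^2\omega_Y$ for every finite $Y$ by \cite[Theorem A2.10]{Eis}. So the sheaves $\Sym^2\omega_Y$ form a flat family over the connected space $X^{[d]}$. The length is $d$ when $Y$ is reduced, and hence always.
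\end{proof}

\subsection{Petri maps}
The following result is due to Markman and Yoshioka \cite{Mar1,Yos}. We include the short proof.

\begin{lemma}\label{petri}
Let $\cA$ be either $I_Y\otimes L$ with $Y$ finite, or a sheaf in $M$. The natural map
$$\Ext^1(\cA,\cA)\to\Hom\big(H^0(\cA),H^1(\cA)\big)$$
is surjective.
\end{lemma}

\begin{proof}
We may assume $H^1(\cA)\neq0$. The universal extension
$$0\to H^1(\cA)\otimes\oh_X\to\mathcal E\to\cA\to0$$
satisfies $\Hom(\mathcal E,\oh_X)=\Ext^1(\mathcal E,\oh_X)=0$. A nonzero torsion subsheaf of $\mathcal E$ would have finite colength in $\cA$. The double dual of the quotient would be trivial, which is impossible. So $\mathcal E$ is torsion-free.

If $\mathcal E$ were not slope stable, it would have a stable quotient of degree at most $0$, since $\Pic(X)=\Z L$. The quotient map cannot factor through $\cA$. The quotient then has a section and equals $\oh_X$, again impossible. Hence $\mathcal E$ is simple, and $\Hom(\mathcal E,\cA)=\C$. The connecting map
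$$H^1(\cA)^*\otimes H^0(\cA)\to\Ext^1(\cA,\cA)$$
is therefore injective. The Lemma is the Serre dual statement.
\end{proof}

The fiber product $N\times_HG$ is the scheme of pairs $(Y,V)$ with $V\subset H^0(I_Y\otimes L)$. By Lemma \ref{petri}, it is nonsingular of dimension $2d$. By Lemma \ref{eigen}, the fixed scheme
$$F=\widetilde F\times_HG$$
is nonsingular of pure dimension $d$. In particular, $\beta^![\widetilde F]=[F]$.

\subsection{Parity of self-linked pairs}
Let $\cC^{[d]}$ be the relative Hilbert scheme of pairs $Y\subset C$ with $C\in|L|$. By Lemma \ref{petri}, it is nonsingular of dimension $2d+1$. Consider
$$a\colon\cC^{[d]}\to M\,,\qquad a(Y,C)=I_{Y/C}\otimes\omega_C\,.$$
The map $a$ identifies $\cC^{[d]}$ with the space of sheaves $\cG\in M$ together with a line in $H^0(\iota\cG)$, see \cite[Appendix B]{PT}.

The involution $\iota$ acts trivially on $|L|$ and by $-1$ on the tangent spaces of the smooth Lagrangian fibers. It is therefore antisymplectic, and $\Sigma$ is nonsingular of dimension $g$.

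\begin{lemma}\label{theta}
The parity of $h^0$ is locally constant on $\Sigma$, and $h^0\leq1$ on a dense open set. The scheme $T=a^{-1}(\Sigma)$ is nonsingular and isomorphic to the $\PP^1$-bundle
$$\{\,(Y,V,C)\ |\ (Y,V)\in F,\ C\in\PP(V)\,\}\to F\,.$$
\end{lemma}

\begin{proof}
We follow Mumford's argument \cite{Mum2}, see also \cite{Sor}. Let $\theta\in\Sigma$ have $h^0(\theta)=k$. Near $\theta$, the cohomology of a local universal sheaf is represented by a $k\times k$ matrix $\mathsf A$ vanishing at $\theta$. Over $\Sigma$, the self-duality is symmetric since the sheaves have rank $1$. Cup product and trace give a perfect pairing
$$\Sym^2R\Gamma(\theta)\to\oh_\Sigma[-1]\,,$$
which makes $\mathsf A|_\Sigma$ skew-symmetric. Hence the parity is locally constant.

By Lemma \ref{petri}, $d\mathsf A$ maps $T_\theta M$ onto the space of all matrices. By Serre duality, $d\iota$ corresponds to the transpose up to a sign. So $T_\theta\Sigma$ maps onto the skew matrices, and $h^0\leq1$ generically. The scheme
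$$T=\{\,\mathsf A\sigma=0\,\}\subset\Sigma\times\PP^{k-1}$$
is then nonsingular of codimension $k-1$.

Write $I=I_{Y/C}$. The pair $(Y,C)$ lies in $T$ if and only if there is an isomorphism $\mathcal Hom(I,\oh_C)\cong I\otimes\omega_C$, necessarily unique up to scale. The image of $1$ is a section of $\omega_C$ with zero scheme $Z$, and the isomorphism says exactly $(I_Z:I_Y)=I_Y$. Canonical divisors on $C$ correspond bijectively to pencils containing $C$. Hence the $\PP^1$-bundle maps bijectively to $T$. Both are nonsingular, so the map is an isomorphism.
\end{proof}

For odd theta characteristics, the fibers of $T\to F$ are the theta pencils of \cite{FV}. Since the fibers are connected, the decomposition of $\Sigma$ induces a decomposition
$$F=F^+\sqcup F^-\,.$$

\subsection{Decomposition of the flex divisor}\label{dec}
Near a curvilinear point of $P_{2d}$, a subscheme $Z$ has equations $y=q(x)$ and $f(x)=0$ with $f$ monic of degree $2d$. There, $\widetilde F$ is the locus
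$$f=h^2\,,$$
and $Y$ is cut out by $h$. The scheme-theoretic preimage of $P_d$ in $\widetilde F$ is the locus $h=(x-c)^d$, which maps isomorphically to $P_{2d}$.

Since $\widetilde F\to H$ is proper, there is an analytic neighborhood $U$ of $\beta(G)$ over which the decomposition of $F$ extends,
$$\widetilde F|_U=\widetilde F^+\sqcup\widetilde F^-\,.$$
The curvilinear locus of each irreducible component of $P_{2d}\cap U$ is connected and lifts uniquely to $\widetilde F$. So each component has a parity. Let $P^\pm$ be the sum of the components of given parity, and define
$$\Gamma^\pm=\beta^![P^\pm]\,,\qquad R^\pm=\rho_*\Gamma^\pm\,.$$
The intersections are proper, so the cycles are effective and $R=R^++R^-$. If a flex pencil contains a nonsingular curve, the base scheme is curvilinear and $a(Y,C)=\oh_C(d\cdot x)$. We have proven all claims of Theorem \ref{deg} except the degrees.

The refined pull-back of $[P_d]$ to $\widetilde F^\pm$ has dimension $2d+1$. The push-forward to $U$ is supported on $P_{2d}$ and equals $[P^\pm]$ by the local description. After applying $\beta^!$, we obtain
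\begin{equation}\label{RF}
R^\pm\cdot\gamma=\frac1d\int_{F^\pm}[P_d]\cdot\gamma^{[d]}
\end{equation}
for all $\gamma\in H^2(X)$. Here $\gamma^{[d]}\in H^2(X^{[d]})$ is the associated class, which restricts to $d\rho^*\gamma$ on $P_d$.

\subsection{An intersection formula}
Let $\cI$ be the universal sheaf $I_Y\otimes L$ over $X^{[d]}$, and let $\mathbb G$ be a universal sheaf over $M$. We write $\RHom$ for the complex relative to the moduli spaces. The class $c_{r+1}$ of a complex of rank $r$ is unchanged by tensoring with a line bundle. So the integral below is well defined even when $\mathbb G$ exists only as a twisted sheaf.

\begin{prop}\label{int}
For all $\gamma\in H^2(X)$,
$$-2\,R^\pm\cdot\gamma=\frac1d\int_{X^{[d]}\times\Sigma^\pm}c_{2d+1}\big(-\RHom(\cI,\mathbb G)\big)\cdot[P_d]\cdot\gamma^{[d]}\,.$$
\end{prop}

\begin{proof}
Let $\cG\in M$ have support $C$. We have $\Ext^2(I_Y\otimes L,\cG)=0$ by Serre duality. A nonzero map $I_Y\otimes L\to\cG$ induces an injection
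$$I_{Y\cap C/C}\otimes\omega_C\to\cG\,.$$
Comparison of Euler characteristics shows $Y\subset C$ and $\cG=a(Y,C)$. The map is then surjective with kernel $\oh_X$, and the same holds in families. Hence the degeneracy scheme of the rank $2d$ complex $-\RHom(\cI,\mathbb G)$ is $\cC^{[d]}\subset X^{[d]}\times M$. The codimension is $2d+1$, as expected. By Porteous, the Chern class in the integrand is $[\cC^{[d]}]$.

By Lemma \ref{theta}, the pull-back $a^![\Sigma]$ is the first Chern class of the excess line bundle
$$a^*TM\,/\,\big(T\cC^{[d]}+T\Sigma\big)$$
on $T$. At a point $(\theta,\sigma)$, the map $m\mapsto m\cdot\sigma$ identifies $TM/T\cC^{[d]}$ with $H^1(\theta)$, and $T\Sigma$ maps onto the annihilator of $\sigma$. The excess bundle is therefore dual to the line spanned by $\sigma^2\in H^0(\omega_C)$.

Over a fiber $\PP(V)$ of $T\to F$, the relative dualizing sheaf is the restriction of $L\boxtimes\oh(1)$. The line spanned by $\sigma^2$ is
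$$\big(V/\oh(-1)\big)\otimes\oh(1)=\oh(2)\,.$$
So $a^![\Sigma^\pm]$ pushes forward to $-2[F^\pm]$, and \eqref{RF} completes the proof.
\end{proof}

The spaces $M$ and $\Sigma^\pm$ form smooth families over the connected open set of moduli where all curves in $|L|$ are integral. By Proposition \ref{int}, the numbers $n_d^\pm$ do not depend upon $X$.

\section{Specialization to an elliptic $K3$ surface}\label{ell}

\subsection{Nakajima classes}\label{nak}
Let $S$ be a nonsingular surface, and let $k_1+\dots+k_r=n$. Let $\mathsf Z\subset S^r\times S^{[n]}$ be the closure of the locus where the $x_i$ are distinct and the subscheme has length $k_i$ at $x_i$. For a cycle $\alpha$ on $S^r$, define
$$\p_{k_1}\cdots\p_{k_r}(\alpha)=(-1)^{n-r}\,\mathsf Z_*(\alpha)\,.$$
The class is defined in the Borel-Moore homology of the locus of subschemes with cycle $\sum k_ix_i$, where $(x_1,\dots,x_r)$ lies in the support of $\alpha$. For example, $[P_n]=(-1)^{n-1}\p_n(1)$.

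Up to the sign, these are the Nakajima monomials \cite{dCM,Nak}. For a $K3$ surface, $\bigoplus_nH^*(S^{[n]})$ is the symmetric algebra on the $\p_k(\alpha)$. By the Heisenberg relations, the Poincar\'e pairing with $\exp\big(\sum_k\p_k(\gamma_k)/k\big)$ is the algebra homomorphism
\begin{equation}\label{pair}
\p_k(\alpha)\mapsto(-1)^{k-1}\,\alpha\cdot\gamma_k\,.
\end{equation}

\subsection{Deformation of the Hilbert scheme}\label{spec}
Let $S$ be the elliptic $K3$ surface of Section \ref{introth}. The class $L=\bs+g\ff$ is ample. Let $\cX\to B$ be a deformation of $(S,L)$ over a disk with coordinate $t$, whose very general fiber has Picard rank $1$. After shrinking $B$, all curves in $|L|$ are integral for $t\neq0$.

Let $\Psi$ be the relative Fourier-Mukai transform of $S$ with normalized Poincar\'e kernel \cite{BM}, followed by $\otimes\,\oh_S(\ff)[1]$. Then
\begin{equation}\label{FM}
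\begin{aligned}
\Psi(\oh_S)&=\oh_{\bs}(-1)\,,&\qquad\Psi(\oh_x)&=\ell_x[1]\,,\\
\Psi(\oh_{\bs}(-1))&=\oh_S[1]\,,&\Psi(\oh_{\ff})&=\oh_{\bs\cap\ff}\,,
\end{aligned}
\end{equation}
where $\ell_x$ is the degree $0$ sheaf on a fiber corresponding to $x\in S$. For $W\in S^{[g]}$, the transform $\Psi(I_W)$ is thus a simple semistable sheaf with Mukai vector $(0,L,0)$. The stable factors are $\oh_{\bs}(-1)$ and the $\ell_x$ for $x\in W$, counted with multiplicity.

The space of simple sheaves with Mukai vector $(0,L,0)$ on the fibers of $\cX$ is smooth over $B$ by \cite{Muk}. It contains $S^{[g]}$ as an open subset of the special fiber. The points of $S^{[g]}$ are pairwise separated in the total space, since $\Hom(I_W,I_{W'})=0$ for $W\neq W'$. After shrinking $B$, we find a Hausdorff neighborhood
$$\cM\to B$$
of $S^{[g]}$ which is smooth and proper and parameterizes semistable sheaves. The fiber over $t\neq0$ is open and compact in the space $M$ of $\cX_t$, and hence equal to $M$. We fix a relative symplectic form.

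Let $\cM\to\cN$ be the Stein factorization of the map to the relative moduli space of semistable sheaves. The map is an isomorphism over $t\neq0$. Since the symmetric product $S^{(g)}$ has rational singularities, the special fiber is the Hilbert-Chow morphism $S^{[g]}\to S^{(g)}$.

Duality acts on the relative moduli space and lifts to the normalization $\cN$. The resulting involution $\iota$ reverses the Poisson bracket. Since the dual of $\ell_x$ is $\ell_{\tau x}$, the action on $S^{(g)}$ is induced by $\tau$.

\subsection{Parity in the limit}

\begin{lemma}\label{sign}
Let $\xi\in S^{(g)}$ be a limit of points of $\Sigma^\pm$. If $m$ is the number of points of $\xi$ on $\bs$, counted with multiplicity, then $(-1)^m=\pm1$ respectively.
\end{lemma}

\begin{proof}
All stable factors have Euler characteristic $0$, so the determinant of cohomology descends to $\cN$. We obtain an $\iota$-invariant Cartier divisor $\Theta=\{h^0\neq0\}$. If $\vartheta$ is a local equation at a fixed point, the unit $\iota^*\vartheta/\vartheta$ takes the value $\pm1$ there. The sign is independent of $\vartheta$ and locally constant on the fixed locus of $\cN$.

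Let $t$ be very general. By Lemma \ref{theta}, a general point of any component of $\Sigma^+$ lies off $\Theta$, so the sign is $+1$. At a general point of any component of $\Sigma^-$, the divisor $\Theta$ is nonsingular by Lemma \ref{petri} and contains $\Sigma^-$, so the sign is $-1$.

On $S^{(g)}$, the equation of $\Theta$ near $\xi$ is $\prod y(x_i)$. The product is over the $m$ points near $\bs$, and $y$ is a local equation of $\bs$ with $\tau^*y=-y$. The sign at $\xi$ is therefore $(-1)^m$.
\end{proof}

\subsection{Calogero-Moser spaces}
Consider $n\times n$ matrices $\mathsf X,\mathsf Y$, a column vector $\mathsf i$, and a row vector $\m{j}$ satisfying
$$[\mathsf X,\mathsf Y]+\mathsf i\,\mathsf j=t\cdot\mathrm{Id}\,.$$
Let $\cN_n\to\C$ be the affine quotient by $\mathrm{GL}_n$, and let $\cM_n\to\C$ be the quotient of the locus where $\mathsf i$ is cyclic. Then $\cM_n$ is a smooth symplectic deformation of $(\C^2)^{[n]}$. The map $\cM_n\to\cN_n$ is an isomorphism over $t\neq0$ and is the Hilbert-Chow morphism over $0$, see \cite{Nak,Wil}. The involution
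$$\iota(\mathsf X,\mathsf Y,\mathsf i,\mathsf j)=(\mathsf X^{\mathsf T},-\mathsf Y^{\mathsf T},\mathsf j^{\mathsf T},\mathsf i^{\mathsf T})$$
of $\cN_n$ reverses the Poisson bracket. On the special fiber, it is induced by $\tau(x,y)=(x,-y)$.

For either $\cM$ or $\cM_n$, define the {\em limit cycle} to be the special fiber of the closure of the fixed locus over $t\neq0$. The limit cycle is supported over the $\tau$-invariant points of the symmetric product.

\begin{lemma}\label{local}
Let $\xi$ be a $\tau$-invariant point of the symmetric product. Over a neighborhood of $\xi$, the limit cycle is a product of cycles indexed by the $\tau$-orbits in $\xi$. In $\tau$-equivariant Darboux coordinates, each factor depends only upon the size and the multiplicity of the orbit. The factors are the same for $\cM$ and for all $\cM_n$.
\end{lemma}

\begin{proof}
Write $\xi=\sum k_ix_i$. Choose disjoint Darboux balls $D_i$ around the $x_i$ in which $\tau$ takes the form $(x,y)\mapsto(x,-y)$. Let
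$$U=\prod D_i^{(k_i)}\,,\qquad\widetilde U=\prod D_i^{[k_i]}\,.$$
Then $H^q(\widetilde U,\oh)=0$ for $q>0$. By \cite{KV}, a formal symplectic deformation of $\widetilde U$ is determined by the class of the symplectic form in $H^2(\widetilde U,\C)[[t]]$.\footnote{The sheaf of symplectic vector fields is $\oh/\C$, with first cohomology $H^2(\widetilde U,\C)$.}

The group $H_2(\widetilde U,\C)$ has a basis of exceptional lines, one for each $k_i\geq2$. The lines are all homologous in the full Hilbert scheme, so they have a common period $e(t)$. The period is not identically zero, since otherwise the contraction would persist over $t\neq0$. For $\cM_k$ with $k\geq2$, the period is a nonzero multiple of $t$ by homogeneity.

Hence the completion of our family along $\widetilde U$ is isomorphic to the completion of a fiber product of nonconstant base changes of the $\cM_{k_i}$. The isomorphism is the identity on $\widetilde U$, and factors with equal $k_i$ have equal base changes. Taking functions gives a corresponding isomorphism of the contracted families along $U$.

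The contracted product has an involution $\iota'$, which applies $\iota$ to each factor and permutes the factors according to $\tau$. The composition $\phi=\iota'\iota$ is a Poisson automorphism congruent to the identity modulo $t$. Every Poisson vector field on $U$ is Hamiltonian, since $U$ is normal and its nonsingular locus has finite fundamental group. By induction on the order in $t$, the derivation $\log\phi$ is Hamiltonian. So
$$\psi=\exp\big(\tfrac12\log\phi\big)$$
lifts to the completion along $\widetilde U$. From $\iota\phi\iota=\phi^{-1}$, we find $\psi\iota\psi^{-1}=\iota'$. We may therefore assume $\iota=\iota'$.

The closure of the fixed locus is defined by the $t$-saturation of the ideal generated by the functions $f-\iota^*f$. Saturation commutes with completion. The limit of a product is the product of the limits, and limits are unaffected by base change. The Lemma follows.
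\end{proof}

\subsection{Proof of Theorem \ref{class}}
Let the surface be either $S$ or $\C^2$, and let $C$ be the fixed curve of $\tau$. Stratify the invariant cycles of degree $n$ by writing them as
$$\sum_{i=1}^r a_ix_i+\sum_{j=1}^{s}b_j(y_j+\tau y_j)\,,\qquad x_i\in C\,,\quad y_j\notin C\,,$$
with all orbits distinct. Such a stratum has dimension $r+2s$. The Hilbert-Chow fibers are irreducible of dimension $n-r-2s$. Hence the preimage $\mathsf F_n$ of the invariant locus has pure dimension $n$.

Let $\mathsf B_n$ be the degree $n$ part of
\begin{equation}\label{Bn}
\exp\left(\sum_{k\ \mathrm{odd}}\frac{\p_k(C)}{k}+\sum_{k\geq1}\frac{\p_k\p_k(\Delta_\tau)}{2k}\right).
\end{equation}
It lies in the top Borel-Moore homology of $\mathsf F_n$ and is therefore a cycle. By the definition of the monomials and the exponential form of \eqref{Bn}, the cycle $\mathsf B_n$ also factors locally over the $\tau$-orbits.

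We claim the limit cycle equals $\mathsf B_n$. By Lemma \ref{local}, we need only treat $\cM_n$. We proceed by induction on $n$. For $n=1$, both cycles are $C$.

Let $n\geq2$. By induction, the two cycles agree wherever there are at least two orbits. Their difference is therefore of the form
\begin{equation}\label{diff}
b\,\p_n(C)+b'\,\p_{n/2}\p_{n/2}(\Delta_\tau)\,,
\end{equation}
where the second term is absent if $n$ is odd.

Let $\C^*$ act on $\mathsf X$ and $\mathsf Y$ with weights $1$ and $-1$. The action preserves $t$ and commutes with $\iota$. The $\C^*$-fixed locus of $\cM_n$ is a disjoint union of sections indexed by partitions $\lambda$ of $n$. The weights of the tautological bundle at $\lambda$ are the contents of the boxes, which determine $\lambda$. Since $\iota$ dualizes the tautological bundle, $\iota$ transposes $\lambda$. The equivariant class of the limit cycle thus restricts to $0$ at every $\lambda$ which is not self-conjugate.

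By \cite{Vas}, the assignment $\p_k(C)\mapsto p_k$ identifies $H^{2n}_{\C^*}\big((\C^2)^{[n]}\big)$ with the symmetric functions of degree $n$. Up to transposing all partitions, the class supported at the fixed point $\lambda$ is a multiple of the Schur function $s_\lambda$. So the class of the limit cycle lies in the span of the self-conjugate Schur functions.

The tangent weights of $\C^2$ are opposite, so $[\Delta_\tau]=-[C\times C]$ equivariantly. Hence \eqref{Bn} becomes
$$\exp\left(\sum_{k\ \mathrm{odd}}\frac{p_k}{k}-\sum_{k\geq1}\frac{p_k^2}{2k}\right)=\prod_i(1+x_i)\prod_{i<j}(1-x_ix_j)\,.$$
By Littlewood's identity \cite[I.5, Example 9]{Mac}, the product is a signed sum of the self-conjugate Schur functions.

We conclude $b\,p_n-b'\,p_{n/2}^2$ involves neither $s_{(n)}$ nor $s_{(1^n)}$. For odd $n$, the coefficient of $s_{(n)}$ is $b$. For even $n$, the two coefficients are $b-b'$ and $-b-b'$. So \eqref{diff} vanishes, and the claim is proven.

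The claim is Theorem \ref{class} for $\epsilon=1$. Now expand \eqref{Bn} with $C=\bt+\bs$. On the support of a monomial, the number of points on $\bs$ has the parity of the number of factors $\p_k(\bs)$. Indeed, $k$ is odd, $\bt$ is disjoint from $\bs$, and each factor $\p_k\p_k(\Delta_\tau)$ contributes an even number. The case $\epsilon=-1$ follows from Lemma \ref{sign}. \qed

\section{Degrees}\label{calc}

\subsection{Tautological classes}
We will use three results about Hilbert schemes of a $K3$ surface $S$. Let
$$\E(\gamma,z)=\exp\Big(\sum_{k\geq1}\frac{z^k}{k}\,\p_k(\gamma)\Big)\,.$$

\begin{enumerate}
\item[(i)] {\em Lehn's formula} \cite{Lehn}. For a divisor $D$, the total Chern classes of the tautological bundles are
$$\sum_nz^n\,c\big(\oh(D)^{[n]}\big)=\E(1+D,z)\,.$$
Multiplication by $\gamma^{[n]}$ is the derivation $\p_k(\alpha)\mapsto k\,\p_k(\gamma\alpha)$.

\item[(ii)] {\em The Carlsson-Okounkov formula} \cite{CO}. The classes
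$$c_{n+m}\big(-\RHom(I_Y,I_W(D))\big)\in H^*(S^{[n]}\times S^{[m]})$$
define a vertex operator. In our normalization, the operator sends
$$\E(\gamma,z)\ \mapsto\ (1-z)^{-D\cdot\gamma}\ \E(D,1)\,\E(\gamma,z)\,.$$

\item[(iii)] {\em Markman's universality} \cite{Mar2}, in the form given in \cite{Ob}. Let $M(v)$ and $M(v')$ be nonsingular projective fine moduli spaces of stable sheaves of positive rank and of dimension greater than $2$. Let $\varphi$ be an isometry of Mukai lattices with $\varphi(v)=v'$. There is an isomorphism of graded rings
$$\widetilde\varphi\colon H^*(M(v),\C)\to H^*(M(v'),\C)$$
which preserves integrals. The map $\widetilde\varphi\otimes\varphi$ matches the Mukai vectors of the universal sheaves up to a factor $e^\eta$ with $\eta\in H^2(M(v'),\C)$.
\end{enumerate}

\subsection{Proof of Theorem \ref{deg}}
Apply Proposition \ref{int} to a very general fiber of $\cX\to B$, with $\gamma$ the parallel transport of $\ff$. Since $L\cdot\ff=1$, the left side is $-2n_d^\pm$. All classes extend over $B$, so we may evaluate the right side on $S^{[d]}\times S^{[g]}$. By (i), the integrand is
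\begin{equation}\label{integrand}
c_{2d+1}\big(-\RHom(\Psi^{-1}\cI,I_W)\big)\cdot(-1)^{d-1}c_{d-1}\big(\oh^{[d]}\big)\cdot\ff^{[d]}\cdot[\Sigma^\pm]\,.
\end{equation}

By \eqref{FM}, the action of $\Psi^{-1}$ on Mukai vectors is
\begin{align*}
(1,0,1)&\mapsto-(0,\bs,0)\,,&(0,\bs,0)&\mapsto(1,0,1)\,,\\
(0,\ff,0)&\mapsto-(0,0,1)\,,&(0,0,1)&\mapsto(0,\ff,0)\,.
\end{align*}
Hence, for $Y$ of length $d$ and $m\in\Z$,
\begin{align*}
v(I_Y\otimes L)&\mapsto v\big(I_Y(-\bs)\big)\,,\\
v\big(\oh(L-m\ff)\big)&\mapsto v\big(\oh(-\bs+(d-m)\ff)\big)\,.
\end{align*}
Apply (iii) with $\varphi=\Psi^{-1}$ to the factor $S^{[d]}$. The family $\Psi^{-1}\cI$ is replaced by $I_Y(-\bs)$. The class
$$\oh(m\ff)^{[d]}-2=-\RHom\big(\oh(L-m\ff),\cI\big)$$
of rank $d-2$ is replaced by $\oh((m-d)\ff)^{[d]}-2$. In particular,
$$\ff^{[d]}=c_1\big(\oh(\ff)^{[d]}-\oh^{[d]}\big)$$
is preserved. The twist by $\eta$ has no effect, since each of the three classes in \eqref{integrand} is $c_{r+1}$ of a class of rank $r$.

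By (i) and $\ff^2=0$,
\begin{align*}
(-1)^{d-1}c_{d-1}\big(\oh(-d\ff)^{[d]}\big)\cdot\ff^{[d]}
&=(-1)^{d-1}[z^d]\ \Big(\sum_kz^k\p_k(\ff)\Big)\,\E(-d\ff,z)\\
&=[z^d]\ \E(-d\ff,-z)\,.
\end{align*}
We integrate over $S^{[d]}$ using (ii) with $D=\bs$. If $w$ records the change in the number of points, the result is
$$-2n_d^\pm=[z^dw]\ \Big(1+\frac zw\Big)^d\int_{\Sigma^\pm}\E(\bs,w)\,\E(-d\ff,-z)\,.$$

The last integral is determined by Theorem \ref{class} and \eqref{pair} with
$$\gamma_k=w^k\,\bs-d(-z)^k\,\ff\,.$$
The required intersection numbers are
\begin{align*}
\gamma_k\cdot(\bt+\epsilon\bs)&=-2\epsilon w^k-(3+\epsilon)\,d(-z)^k\,,\\
\gamma_k\cdot\tau^*\gamma_k&=-2w^{2k}-2d(-zw)^k\,.
\end{align*}
Let $u=\frac{1+z}{1-z}$. The linear terms of Theorem \ref{class} contribute $u^{(3+\epsilon)d/2}\big(\frac{1-w}{1+w}\big)^{\epsilon}$. The quadratic terms contribute $(1-w^2)(1+zw)^d$. We find
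\begin{equation}\label{final}
-2\,(n_d^++\epsilon n_d^-)=[z^dw]\ \Big(1+\frac zw\Big)^d(1+zw)^d\,(1-\epsilon w)^2\,u^{(3+\epsilon)d/2}\,.
\end{equation}

For $\epsilon=-1$, extracting the coefficient of $w$ yields $n_d^--n_d^+=s_d$.

For $\epsilon=1$, substitute $x=z/(1-z)^2$. Then $u^2=1+4x$ and $dx/x=u\,dz/z$. With $y=w+2+w^{-1}$, we have
\begin{equation}\label{subst}
[z^d]\ \Big(1+\frac zw\Big)^d(1+zw)^d\,u^{c}=[x^d]\ (1+xy)^d\,(1+4x)^{(c-1)/2}
\end{equation}
for all $c$. The constant term in $w$ of $(4-y)y^k$ is $\frac{2}{k+1}\binom{2k}{k}$. Therefore
\begin{align*}
n_d^++n_d^-&=\sum_k\binom dk\frac1{k+1}\binom{2k}{k}\,4^{d-k}\binom{d-\frac12}{d-k}\\
&=\binom{2d}{d}\sum_k\frac1{k+1}\binom dk^2\,.
\end{align*}
By Vandermonde's identity, the sum is the number $n_d$ of \eqref{nd}. \qed

\subsection{Proof of Corollary \ref{pos}}
The series in \eqref{sd} have nonnegative coefficients, and
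$$\binom{d}{\lfloor m/2\rfloor}\binom{d}{\lceil m/2\rceil}\leq\binom{2d}{m}\,.$$
By \eqref{subst} with $w=1$,
$$0<s_d\leq m_d\,,\qquad m_d=4^d\binom{(3d-1)/2}{d}\,.$$
We have
$$m_6=204204<n_6\,,\qquad m_7=1966080<n_7=2760615\,.$$
For $d\geq4$,
$$\frac{m_{d+2}}{m_d}=\frac{12(3d+1)(3d+5)}{(d+1)(d+2)}<108\,,\qquad\frac{n_{d+1}}{n_d}=\frac{4(2d+1)(2d+3)}{(d+2)^2}\geq11\,.$$
Hence $s_d<n_d$ for $d\geq6$, and $s_d/n_d\to0$. The remaining values
$$s_3=155\,,\qquad s_4=1284\,,\qquad s_5=11102$$
are also smaller than the corresponding $n_d$. \qed

\section{Reducibility}\label{sep}

\subsection{A pencil with a fixed component}
Let $X_0$ be a $K3$ surface with $\Pic(X_0)=\Z A\oplus\Z E$, where
$$A^2=-2\,,\qquad E^2=0\,,\qquad A\cdot E=d+1\,.$$
The only classes of square $-2$ are $\pm A$. We may therefore assume $A$ is a nonsingular rational curve, $|E|$ is an elliptic pencil, and the effective cone is spanned by $A$ and $E$. The class $L=A+E$ is ample, with
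$$L^2=2d\,,\qquad L\cdot A=d-1\,.$$
For $d=2$, the surface is a quartic containing a line.

Let $G_0$ be the Grassmannian of pencils in $|L|$. The only pencil with a fixed component is $V_0=A+|E|$, with base scheme $A$. Let
$$G_0'\subset G_0\times X_0^{[2d]}$$
be the closure of the graph of $\beta$ over $G_0\setminus\{V_0\}$.

Now let $\cX\to B$ be a very general deformation of $(X_0,L)$ over a small disk. Let $\mathbf G\to B$ be the closure of the graphs of $\beta$ over $t\neq0$, taken in the fiber product of the relative Grassmannian and the relative Hilbert scheme. The space $\mathbf G$ is irreducible of dimension $2d+1$ and proper over $B$.

\begin{lemma}\label{limit}
The special fiber of $\mathbf G$ is the union of $G_0'$ and
$$\{V_0\}\times A^{[2d]}\cong\PP^{2d}\,.$$
The intersection of the two components lies in a hyperplane of $\PP^{2d}$.
\end{lemma}

\begin{proof}
For every $(V,Z)\in\mathbf G$, the scheme $Z$ lies in the base scheme of $V$. So the special fiber is contained in the stated union. It has pure dimension $2d$ and contains $G_0'$ with multiplicity $1$.

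Let $h$ be the Pl\"ucker class. The universal base scheme has class $c_2(V^*\otimes L)$. Hence $\gamma^{[2d]}$ restricts to $(\gamma\cdot L)h$ wherever the base schemes are finite. On a general fiber of $\mathbf G$, the top power of $E^{[2d]}$ therefore has degree $\big((d+1)h\big)^{2d}$.

On $G_0'$, the class $E^{[2d]}$ is the pull-back of the hyperplane class under the morphism to $(\PP^1)^{(2d)}$ given by $|E|$. The corresponding linear system on $G_0$ has class $(d+1)h$. It is spanned by the divisors of pencils whose base locus meets a given member of $|E|$. Every member meets $A$, so $V_0$ is a base point, and there are no others. The top power of $E^{[2d]}$ on $G_0'$ is thus strictly smaller than $\big((d+1)h\big)^{2d}$. The second component must be present.

Let $\alpha$ be an equation of $A$, and let $e_0,e_1$ be a basis of $H^0(E)$. An arc in $G_0$ through $V_0$ is spanned by sections
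$$\alpha e_i+r^mu_i(r)\,,\qquad i=0,1\,,$$
where the $u_i(0)$ do not both vanish on $A$. The limit of the base schemes lies in $A$ and in the zero locus of
$$e_0\,u_1(0)-e_1\,u_0(0)\,.$$
On $A$, the $e_i$ are coprime forms of degree $d+1$, and the $u_i(0)$ have degree $d-1$. So the displayed form is nonzero of degree $2d$, and its divisor is the limit. Such forms span a space of dimension at most $2d$, which proves the second claim.
\end{proof}

Let $\boldsymbol\Gamma\subset\mathbf G$ be the locus where $Z$ is supported at one point, with support map $\rho\colon\boldsymbol\Gamma\to\cX$. By Lemma \ref{limit}, the special fiber of $\boldsymbol\Gamma$ contains the rational normal curve
$$\widetilde A=\{\,(V_0,2d\cdot x)\ |\ x\in A\,\}\subset\PP^{2d}\,.$$

\begin{lemma}\label{unique}
The only complete irreducible curve in $\boldsymbol\Gamma$ mapping onto $A$ is $\widetilde A$.
\end{lemma}

\begin{proof}
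Since $A$ can be contracted to a point of a projective surface, there is a curve $D\subset X_0$ disjoint from $A$. The pencils whose base locus meets $D$ form a hypersurface in $G_0$, necessarily ample.

Along a complete curve mapping onto $A$, every pencil has base locus in $A$. The image of the curve in $G_0$ misses the hypersurface and is therefore a point. The point must be $V_0$, and the fiber of $\boldsymbol\Gamma$ over $V_0$ is $\widetilde A$.
\end{proof}

\subsection{Proof of Theorem \ref{red}}
Every component of $\boldsymbol\Gamma$ has dimension at least $2$, since the punctual locus has codimension $2d-1$ in the nonsingular relative Hilbert scheme. The curve $\widetilde A$ lies in no hyperplane. By Lemma \ref{limit}, the special fiber of $\boldsymbol\Gamma$ coincides with $\widetilde A$ near a general point of $\widetilde A$. So $\widetilde A$ lies in a component $\boldsymbol\Gamma_1$ which dominates $B$.

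The schemes $2d\cdot x\subset A$ are curvilinear, and hence so are all nearby base schemes. Let $Y=d\cdot x\subset A$. Since $L\cdot A=d-1$, a section of $L$ vanishing on $Y$ vanishes on $A$. Therefore
$$h^0(X_0,I_Y\otimes L)=2\,.$$
By semicontinuity, every flex pencil near $\widetilde A$ over $t\neq0$ satisfies
$$h^0(\theta)=h^0(I_Y\otimes L)-1=1\,.$$
Both conditions are Zariski open on $\boldsymbol\Gamma$. Hence, for very general $t$, a component of $\boldsymbol\Gamma$ containing $\widetilde A$ contributes only to $\Gamma^-$.

Let $g\geq4$, and let $t$ be very general. By Corollary \ref{pos}, the cycle $\Gamma^+$ of $\cX_t$ is nonzero. One of its components lies in a component $\boldsymbol\Gamma_2\subset\boldsymbol\Gamma$ which dominates $B$ and does not contain $\widetilde A$. By Lemma \ref{unique} and properness, $\rho(\boldsymbol\Gamma_2)$ does not contain $A$. Hence
$$\rho(\boldsymbol\Gamma_1),\ \rho(\boldsymbol\Gamma_2)\subset\cX$$
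are distinct irreducible surfaces dominating $B$. Their fibers over $t$ are curves in the flex divisor of $\cX_t$ with no common component. \qed

\end{document}
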